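\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Optimal limits on Higgs pseudo-observables\\[2mm] beyond the leading momentum expansion}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\begin{quote}
Limits on the Higgs--quark contact terms from $Zh$ production rely on squared dimension-six amplitudes, which higher orders in the momentum expansion can cancel. We determine exactly how far this cancellation can go. Suppose that the rate agrees with the Standard Model within a fraction $\delta$ below a cut, and that the form factors arise from $n$ heavy vector bosons with arbitrary couplings. For cuts above an explicit minimum, we obtain the largest allowed contact term in closed form, for every mass spectrum and every $0<\delta<1$. The usual quadratic fit is valid for one resonance. With two it can underestimate the limit by a factor $4.6$ at $\delta=10\%$, and by an unbounded factor as $\delta\to0$. The best precision attainable from a spectrum of $N$ events scales as $N^{-1/(4n)}$. For a continuum of new states it does not tend to zero, and its limit is fixed by a sharp sum rule.
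\end{quote}

\tableofcontents

\section{Introduction}

The growth with energy of electroweak Higgs production makes it a sensitive probe of contact interactions between the Higgs boson, a weak boson and a quark current. These interactions can be described by pseudo-observables (PO), the leading coefficients in the expansion of on-shell amplitudes around their poles. The PO were defined for Higgs decays in Ref.~\cite{GGIM}, following earlier work on Higgs form factors~\cite{IT}. Greljo, Isidori, Lindert and Marzocca~\cite{GILM} extended them to associated production (VH) and vector-boson fusion (VBF), and estimated that the high-luminosity LHC can measure the quark contact terms at the percent level.

That estimate comes from a fit that keeps the terms quadratic in the PO. In $Zh$ and VBF, dropping them weakens the limits by about an order of magnitude. The quadratic terms, however, are of the same order as the interference of the Standard Model (SM) with the first neglected term of the expansion. Ref.~\cite{GILM} found that the quadratic fit works well in a model with one $Z'$. It left open whether higher-order parameters in other models can wash out the limit.

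Later work has addressed this problem by estimating the size of the omitted terms. One can use a power counting~\cite{BKKLR,Contino}, or compute selected dimension-eight effects~\cite{Hays}. The most recent methods introduce nuisance parameters with prior distributions, either in the amplitude~\cite{CLMMW} or in the binned rates~\cite{AMS}. Ref.~\cite{CMR} studies when the squared term describes the region near an amplitude zero. To our knowledge, the largest contact term compatible with a given set of data has not been determined when the higher orders are free.

In this paper we solve this problem for VH production. On the one hand, we prove a limit that holds to all orders in the momentum expansion for any $n$ heavy vector bosons, with no assumption on their couplings. On the other hand, we construct the models that saturate it, so that it cannot be improved. The size of the wash-out is set by the number of resonances.

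Some of our tools are classical. The extremal form factor is the analogue of the Chebyshev filter of circuit theory~\cite{Zverev}, built from the rational Chebyshev functions of Ref.~\cite{BEZ}. Lemmas~\ref{lem:bern} and~\ref{lem:markov} are versions of the inequalities of Bernstein and Markov~\cite{RS,BEZ}, and the proof of Theorem~\ref{thm:cont} follows the idea of Bode's relation between gain and phase~\cite{Bode}. The main new step is the proof that the filter is optimal. All numbers below are evaluations of closed formulas. No simulation is used.

The paper is organized as follows. In Section~\ref{sec:amp} we define the form factors and the rates. In Section~\ref{sec:VH} we state and derive the optimal limit. In Section~\ref{sec:val} we apply it to the validity of the momentum expansion and treat the case of a continuum. The Conclusions summarize the results and their scope. Two computations are given in the appendices.

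\section{Amplitude decomposition}
\label{sec:amp}

\subsection{Associated production with heavy vector bosons}

We consider $q_a\bar q_a\to Zh$, with $a=u_L,u_R,d_L,d_R$. As in the fits of Ref.~\cite{GILM}, we assume CP invariance and flavor universality, and keep only the longitudinal form factor $F_L^a$. We neglect widths and loops of light particles in this form factor. With $m=m_Z$ and $t=m_{Zh}^2-m^2$, we define
\begin{equation}
Q_a(t)\equiv t\,F_L^a=\kappa\, g_a+\frac{\eps_a}{m^2}\,t+O(t^2)~.
\label{eq:PO}
\end{equation}
Here $g_a$ is the on-shell $Z$ coupling, $\kappa=\kappa_{ZZ}$, and $\eps_a=\eps_{Zq_a}$ are the contact terms. We do not truncate Eq.~\eqref{eq:PO}: it only defines the PO. The same notation applies to $Wh$, with a single component.

The tree-level exchange of heavy vector bosons with $n$ distinct masses $M_i$ gives
\begin{equation}
Q_a(t)=\kappa\, g_a+\sum_{i=1}^n\frac{r_{ia}\,t}{1-t/\mu_i}~,\qquad \mu_i=M_i^2-m^2~.
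\label{eq:poles}
\end{equation}
In the normalization of Ref.~\cite{GILM}, $r_{ia}=v\,g_H^i\,g^a_{Z'_i}/(m\mu_i)$, where $g_H^i$ and $g^a_{Z'_i}$ are the couplings of the $i$-th boson to $Zh$ and to the quarks. We allow any real $r_{ia}$. With $D(t)=\prod_i(1-t/\mu_i)$, each $Q_a$ belongs to the first of the two real vector spaces
\begin{equation}
\cV=\{A(t)/D(t):\ \deg A\le n\}~,\qquad \cW=\{A(t)/D(t)^2:\ \deg A\le 2n\}~,
\end{equation}
where $A$ is a polynomial. We also allow equal or infinite $\mu_i$. If all $\mu_i$ are infinite, $\cV$ is the momentum expansion up to operators of dimension $4+2n$, with free coefficients. The quadratic fit is the case $n=1$, $\mu_1=\infty$.

\subsection{Rates and flat directions}

The four quark species do not interfere, and QCD corrections of Drell--Yan type do not depend on the form factor. The $m_{Zh}$ spectrum divided by its SM value is therefore
\begin{equation}
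R(t)=\sum_a w_a\,|Q_a(t)|^2~,\qquad \sum_a w_a\,g_a^2=1~,
\end{equation}
with weights $w_a\ge0$ fixed by the parton luminosities. After summing over the $Z$ decays, parity gives $w_{f_L}=w_{f_R}$ for $f=u,d$. We assume that the data give
\begin{equation}
|R(t)-1|\le\delta\qquad\text{for } t=0 \text{ and for } t_+\le t\le L~.
\label{eq:data}
\end{equation}
Here $t_+=m_h(m_h+2m)$ is the threshold, and $L<\mu_i$ corresponds to the upper cut on $m_{Zh}$. The point $t=0$ is supplied by Higgs decays, since $R(0)=\kappa^2$.

For the upper limits we take the $w_a$ independent of $t$. This is exact for a single flavor, and thus applies if $u$ and $d$ are separated by their rapidity distributions. Otherwise, if the weights stay within a fraction $\eta$ of constants, it is enough to replace $\delta$ by $(\delta+\eta)/(1-\eta)$. The models that saturate our limits work for any weights.

We use the scalar product $x\cdot y=\sum_a w_ax_ay_a$, so that $R=\|Q\|^2$ and $\|g\|=1$. For one flavor, $\|\eps\|^2=(\eps_L^2+\eps_R^2)/(g_L^2+g_R^2)$. Since
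\begin{equation}
R'(0)=2\kappa\,\eps_\parallel/m^2~,\qquad \eps_\parallel\equiv g\cdot\eps~,
\label{eq:par}
\end{equation}
the linear fit measures only one combination of contact terms~\cite{BEGS}. The orthogonal directions are flat.

To see how higher orders act along them, let $P(t)$ be complex, with $P(0)>0$, and set for both flavors
\begin{equation}
Q_{f_L}(t)+iQ_{f_R}(t)=(g_{f_L}+ig_{f_R})\,P(t)~.
\label{eq:rot}
\end{equation}
Then $R=|P|^2$ for any parton luminosities, while $\|\eps\|=m^2|P'(0)|$. The phase of $P$ rotates left-handed into right-handed couplings and does not affect the rate. The choice $P=1+i\tau t$ gives $R=1+\tau^2t^2$, which is what the quadratic fit constrains. The choice $P=1+i\tau t-\tau^2t^2/2$ has the same PO, but gives $R=1+\tau^4t^4/4$.

\section{Higgs PO in VH production to all orders}
\label{sec:VH}

\subsection{The optimal limit}

We introduce the variables
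\begin{equation}
u=p^2=\frac1t-\frac1L~,\qquad k_i=\Big(\frac1L-\frac1{\mu_i}\Big)^{1/2}~,\qquad K=\sum_ik_i~,
\end{equation}
and the angle
\begin{equation}
\phi=2\sum_i\arctan\frac{k_i}{p}~,\qquad e^{i\phi}=\prod_i\frac{p+ik_i}{p-ik_i}~.
\end{equation}
As $t$ goes from $0$ to $L$, $\phi$ increases from $0$ to $n\pi$. We call \emph{nodes} the points $0=t_0<t_1<\dots<t_{2n}=L$ at which $\phi=j\pi/2$. Writing $\delta=2\gamma/(1+\gamma^2)$ with $0<\gamma<1$, we also define
\begin{equation}
G(y)=\sum_i\log\Big|\frac{y+k_i}{y-k_i}\Big|~,\qquad
\Phi(G)=\log\frac{1+\gamma e^{2G}}{1+\gamma e^{-2G}}-\frac{4\gamma\,G}{1+\gamma}~.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<\delta<1$ and $L<\mu_i\le\infty$. Define
\begin{equation}
\eps_{\max}=m^2\sqrt{(1+\delta)(\alpha^2+\tau^2)}~,\quad
\alpha=\frac{4\delta K^2}{1+\delta}~,\quad
\tau=\frac1\pi\int_0^\infty\! dy\,y\,\Phi(G(y))~.
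\label{eq:emax}
\end{equation}
\begin{itemize}
\item[(a)] There are $Zh$ form factors in $\cV$ with $|R-1|\le\delta$ on all of $[0,L]$ and $\|\eps\|=\eps_{\max}$.
\item[(b)] If $t_1\ge t_+$, all form factors in $\cV$ that satisfy Eq.~\eqref{eq:data} obey
\begin{equation}
\|\eps\|\le\eps_{\max}~,\qquad |\kappa\,\eps_\parallel|\le4\delta K^2m^2~.
\label{eq:limits}
\end{equation}
The form factors in (a) saturate both inequalities.
\item[(c)] For every mass spectrum,
\begin{equation}
\eps_{\max}\le c_n(\delta)\,m^2\Big(\frac1L-\frac1n\sum_i\frac1{\mu_i}\Big)\le c_n(\delta)\,\frac{m^2}{L}~,
\label{eq:univ}
\end{equation}
and the first inequality is an equality for equal masses. With $\cosh2n\beta=1/\delta$ and $\theta_l=(2l-1)\pi/(2n)$,
\begin{equation}
c_n^2=\frac{16n^4\delta^2}{1+\delta}+4(1+\delta)\bigg[\sum_{l=1}^n\frac{\sinh\beta\,\sin\theta_l}{(\cosh\beta-\cos\theta_l)^2}\bigg]^2~.
\label{eq:cn}
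\end{equation}
\end{itemize}
\end{theorem}

The first two constants are
\begin{equation}
c_1^2=8\delta~,\qquad c_2^2=96\,\delta+16\sqrt{2\delta(1+\delta)}~,
\end{equation}
and for small $\delta$
\begin{equation}
c_n(\delta)=\frac{4}{\sin(\pi/2n)}\Big(\frac\delta2\Big)^{1/(2n)}\,[1+o(1)]~.
\label{eq:asym}
\end{equation}
Some values are listed in Table~\ref{tab:cn}.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c||c|c|}\hline
$\delta$ & $c_1$ & $c_2$ & $c_3$ & $c_2/c_1$ & $c_3/c_1$\\ \hline
$0.1$ & $0.894$ & $4.14$ & $9.63$ & $4.6$ & $10.8$\\
$0.01$ & $0.283$ & $1.80$ & $4.54$ & $6.4$ & $16.1$\\ \hline
\end{tabular}
\caption{The constants in $\|\eps\|\le c_n\,m^2/L$. The last two columns give the largest factor by which the limit from the quadratic fit is exceeded.}
\label{tab:cn}
\end{table}

The condition $t_1\ge t_+$ says that every node is a measured point. Since $k_i^2\le1/L$, we have $\phi\le2n\arcsin\sqrt{t/L}$. The condition thus holds for all masses if $t_+/L\le\sin^2(\pi/4n)$. For $n=1,2,3,4$ it is enough that the cut on $m_{Zh}$ be above $0.30$, $0.53$, $0.77$ and $1.01$~TeV, respectively.

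For lower cuts, Eq.~\eqref{eq:limits} holds with $\delta$ replaced by $\delta'=\delta\,T_{2n}\big(\frac{L+t_+}{L-t_+}\big)$, as long as $\delta'<1$. Here $T_{2n}$ is the Chebyshev polynomial. Indeed, the polynomial $(R-1)D^2$ is bounded by $\delta D(t_+)^2$ on $[t_+,L]$. Chebyshev's extrapolation inequality and $D(t)\ge D(t_+)$ then give $|R-1|\le\delta'$ on $[0,t_+]$. The exponent in Eq.~\eqref{eq:asym} is therefore the same for every cut.

\subsection{The extremal form factor}

Since $1-t/\mu_i=t\,(u+k_i^2)$, the elements of $\cV$ are polynomials in $u$ of degree at most $n$ divided by $\prod_i(u+k_i^2)$. The elements of $\cW$ have the analogous form with the squared denominator. The pole $t=0$ is at $u=\infty$, and primes on form factors and rates denote derivatives in $t$.

Let $\cW_+$ be the open subset of $\cW$ in which the numerator has degree exactly $2n$ in $u$ and is positive on the real axis. Each $R\in\cW_+$ has $n$ zeros $u_l$ with $\Im u_l>0$. On the real axis $R=|P_R|^2$, where
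\begin{equation}
P_R=\sqrt{R(0)}\,\prod_{l=1}^n\frac{u-u_l}{u+k_l^2}~,\qquad
P_R'(0)=-\sqrt{R(0)}\,\sum_l(u_l+k_l^2)~.
\label{eq:PR}
\end{equation}
We write $\sum_l(u_l+k_l^2)=\alpha_R+i\tau_R$, so that
\begin{equation}
\alpha_R=-\frac{R'(0)}{2R(0)}~,\qquad \tau_R=\sum_l\Im u_l>0~,
\end{equation}
and we define
\begin{equation}
J(R)\equiv|P_R'(0)|^2=R(0)\,(\alpha_R^2+\tau_R^2)~.
\end{equation}
The function $J$ is smooth on $\cW_+$ and homogeneous of degree one.

The extremal rate is
\begin{equation}
R_*=1+\delta\cos2\phi~.
\end{equation}
For $u\ge0$, that is for $0\le t\le L$, it oscillates between $1-\delta$ and $1+\delta$, with $R_*(t_j)=1+(-1)^j\delta$. For $u=-y^2<0$ it equals $1+\delta\cosh2G(y)$. It has poles of full order at $u=-k_i^2$, and hence belongs to $\cW_+$.

Near $t=0$ we have $\phi^2\simeq4K^2t$, which gives $\alpha_{R_*}=\alpha$. In Appendix~\ref{app:mass} we show that $\tau_{R_*}=\tau$, and we prove part (c). Inserting $P_*\equiv P_{R_*}$ in Eq.~\eqref{eq:rot} then proves part (a). For distinct finite masses these form factors have the form~\eqref{eq:poles}, with real couplings and $\kappa^2=1+\delta$.

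\subsection{Optimality}

We absorb $\sqrt{w_a}$ into $Q_a$. In this subsection $Q$ may have any number of components, each in $\cV$. The first lemma says that $P_R$ has the largest contact term among all form factors with the same rate.

\begin{lemma}\label{lem:bern}
If $R=\|Q\|^2\in\cW_+$, then $\|Q'(0)\|^2\le J(R)$.
\end{lemma}

\begin{proof}
Let $q=e\cdot Q$, with $e$ a real unit vector. The rational function $q/P_R$ has poles only at $\Im u>0$, and its modulus is at most one on the real axis. By the maximum principle the same bound holds for $\Im u\le0$ and at infinity.

For complex $|\lambda|<1$, the numerator of $P_R-\lambda q$ therefore has degree $n$, and all its zeros $\tilde u_l$ satisfy $\Im\tilde u_l>0$. As in Eq.~\eqref{eq:PR}, its derivative at $t=0$ is a nonzero multiple of $\sum_l(\tilde u_l+k_l^2)$, which cannot vanish. Thus $P_R'(0)\ne\lambda q'(0)$ for all $|\lambda|<1$, which means $|q'(0)|\le|P_R'(0)|$.
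\end{proof}

Let $\Lambda$ be the differential of $J$ at $R_*$. An element of $\cW$ is fixed by its values at the $2n+1$ nodes, so $\Lambda(R)=\sum_j\lambda_jR(t_j)$ for some real weights $\lambda_j$. Homogeneity gives $\Lambda(R_*)=J(R_*)$.

Now take any $Q$, with rate $R=\|Q\|^2$. For $\xi>0$, Lemma~\ref{lem:bern} applied to the vector $(\Re P_*,\Im P_*,\sqrt\xi\,Q)$ gives
\begin{equation}
J(R_*)+\xi\,\|Q'(0)\|^2\le J(R_*+\xi R)~.
\end{equation}
Dividing by $\xi$ and letting $\xi\to0$, we find
\begin{equation}
\|\eps\|^2\le m^4\sum_{j=0}^{2n}\lambda_j\,R(t_j)~.
\label{eq:sumrule}
\end{equation}
This inequality is linear in the rates and holds whether or not they are close to the SM. It is the replacement of the quadratic fit for $n$ resonances. The central fact, proved in Appendix~\ref{app:sign}, is that its weights alternate.

\begin{lemma}\label{lem:sign}
For all masses and all $0<\delta<1$, $(-1)^j\lambda_j\ge0$ for $j=0,\dots,2n$.
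\end{lemma}

If $|R(t_j)-1|\le\delta$ at every node, it follows that
\begin{equation}
\frac{\|\eps\|^2}{m^4}\le\sum_j\lambda_j\,[1+(-1)^j\delta]=\Lambda(R_*)=J(R_*)=\frac{\eps_{\max}^2}{m^4}~,
\end{equation}
which is the first limit in Eq.~\eqref{eq:limits}. For the second we need one more estimate.

\begin{lemma}\label{lem:markov}
If $\Re f,\Im f\in\cV$, then $|f'(0)|\le2K^2\max_j|f(t_{2j})|$. If $f\in\cW$, then $|f'(0)|\le8K^2\max_j|f(t_j)|$.
\end{lemma}

\begin{proof}
Set $x_j=t_{2j}$ and expand $f=\sum_jf(x_j)\,\ell_j$, with
\[
\ell_j(t)=\frac{D(x_j)}{D(t)}\prod_{l\ne j}\frac{t-x_l}{x_j-x_l}~.
\]
The sign of $\ell_j'(0)$ is $(-1)^{j+1}$. For $j\ge1$ this is read off the product, and $\ell_0'(0)=\sum_i1/\mu_i-\sum_{l\ge1}1/x_l<0$. Since $\cos\phi=\sum_j(-1)^j\ell_j$, we obtain $\sum_j|\ell_j'(0)|=|(\cos\phi)'(0)|=2K^2$. The second statement is the first with every mass counted twice.
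\end{proof}

Applying Lemma~\ref{lem:markov} to $f=R-1$ and using Eq.~\eqref{eq:par} gives the second limit in Eq.~\eqref{eq:limits}. It is saturated because $R_*'(0)=-8\delta K^2$. This completes the proof of Theorem~\ref{thm:main}.

\section{Validity of the momentum expansion}
\label{sec:val}

Theorem~\ref{thm:main} accounts for the pattern found numerically in Ref.~\cite{GILM}. For $n=1$ the limit is $\sqrt{8\delta}\,m^2(1/L-1/\mu_1)$. The quadratic fit, which gives $\sqrt{8\delta}\,m^2/L$, is thus conservative for a single $Z'$ of any mass above the cut and any couplings. The limit on $\eps_\parallel$ is of order $\delta$ for every $n$, being at most $4n^2\delta\,m^2/(|\kappa|L)$. In $Wh$ this is the only contact term, so the limit does not rest on quadratic terms. Along the flat directions of $Zh$, however, the success of the quadratic fit is special to $n=1$.

\subsection{Effect of two $Z'$ bosons in $Zh$}

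Take a cut at $600$~GeV, as in Ref.~\cite{GILM}, and $\delta=0.1$. The quadratic fit gives $\|\eps\|\le0.021$. The optimal limit for two resonances of unknown mass is $\|\eps\|\le0.098$.

A large part of this difference is already present for moderate masses and couplings. For $n=2$ one has $\cos\phi=1-2K^2u/[(u+k_1^2)(u+k_2^2)]$, and solving $R_*=0$ gives
\begin{equation}
\tau=2\,\big|\Im\sqrt{\zeta(\zeta+2k_1k_2)}\big|~,\qquad
\zeta=\frac{K^2}{2}\,\frac{\sqrt{2\delta}+i\sqrt{1-\delta}}{\sqrt{2\delta}-i\sqrt{1-\delta}}~.
\end{equation}
For any $n$, the double poles of $R_*$ fix the residues in Eq.~\eqref{eq:poles}:
\begin{equation}
\|r_i\|=\sqrt{8\delta}\;k_i^2\prod_{l\ne i}\frac{k_i+k_l}{|k_i-k_l|}~.
\label{eq:res}
\end{equation}
With $M_1=0.8$~TeV and $M_2=1.2$~TeV we find $\alpha=2.43~{\rm TeV}^{-2}$ and $\tau=6.10~{\rm TeV}^{-2}$. Hence $\|\eps\|=0.057$, which is $2.7$ times the limit from the quadratic fit.

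The products $g_Hg_{Z'}$, summed in quadrature over the two down-quark chiralities, are $0.64$ and $2.5$. The heavy benchmark of Ref.~\cite{GILM} has $g_Hg_{Z'}=3$. As in that reference, we ignore other constraints on the model. The rate stays within $10\%$ of the SM on every subinterval, so repeating the fit with lower cuts does not reveal the problem at this precision.

\subsection{Prospects at high luminosity}

Let $N$ be the number of SM events below the cut, and $\sigma$ the Gaussian error on $\kappa^2$. Define $N_{\rm eff}=N+1/(2\sigma^2)$. Consider any analysis of $\kappa$ and of the $m_{Zh}$, transverse momentum and rapidity distributions of these events. We use the standard two-point argument~\cite{Tsybakov}.

The extremal model multiplies the Poisson intensity by $R_*$. Since $R\log R-R+1\le(R-1)^2$, its Kullback--Leibler divergence from the SM is at most $N_{\rm eff}\,\delta^2$. For $\delta=(2N_{\rm eff})^{-1/2}$, Pinsker's inequality shows that the probability of any outcome differs by at most $1/2$ between the two models. Therefore, if the SM is true, any $95\%$~CL upper limit valid for all $n$-resonance models is at least $\eps_{\max}$ with probability at least $45\%$. For masses near a common value $\mu$, and $N_{\rm eff}\propto N$, Eq.~\eqref{eq:asym} gives
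\begin{equation}
\eps_{\max}\propto m^2\Big(\frac1L-\frac1\mu\Big)\,N^{-1/(4n)}~.
\label{eq:rate}
\end{equation}

This scaling is achieved with $2n+1$ disjoint bins in $m_{Zh}$, for constant weights $w_a$. An element of $\cW$ whose integrals over all the bins vanish has $2n+1$ zeros, and is therefore zero. The bin contents thus determine $R$ on $[0,L]$ to $O(N^{-1/2})$. By compactness this is uniform for $\mu_i\ge\mu_{\min}>L$, and Theorem~\ref{thm:main} applies. Halving the limit takes $16$ times more data according to the quadratic fit, but $256$ times more if two resonances are allowed. A similar loss of rate is known for mixture models with nearly coincident components~\cite{HK}.

The loss does not require strong coupling. Choose $k_l=k(1+l\omega)$, with $k$ fixed and $\omega=\delta^{1/(2n)}\to0$. Eq.~\eqref{eq:res} gives $\|r_i\|=O(\omega)$, so the couplings tend to zero. For $k<y<k(1+\omega)$ we have $\gamma e^{2G}\ge\frac12(2/n)^{2n}$, so $\Phi$ is bounded below by a positive constant there. As $\Phi\ge0$ everywhere (Appendix~\ref{app:mass}), $\tau$ is at least a constant times $\omega$.

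These models eventually satisfy the consistency condition of Ref.~\cite{GILM}, $\|\eps\|L\lesssim m^2$, by an arbitrarily wide margin. For $n\ge2$ they still exceed the limit from the quadratic fit by an unbounded factor. That condition is therefore not sufficient for the validity of the fit.

\subsection{Effect of a continuum}

The constant $c_n$ diverges with $n$, so an unrestricted spectrum requires information from above the new threshold. The following result gives the exact limit for infinitely precise data below the cut.

\begin{theorem}\label{thm:cont}
Let the $Q_a(t)$ be bounded and analytic in $\mathbb C\setminus[\mu,\infty)$, and real for $t<\mu$. Suppose that $R=1$ on an interval below $\mu$. Then $\kappa^2=1$, $\eps_\parallel=0$, $R\ge1$ almost everywhere above $\mu$, and
\begin{equation}
\|\eps\|\le\frac{m^2}{2\pi}\int_\mu^\infty\frac{dt}{t^2}\,\arccosh R(t)~.
\label{eq:cont}
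\end{equation}
For every bounded measurable $R\ge1$ on $[\mu,\infty)$, equality is attained by $Zh$ form factors with $R=1$ for all $t<\mu$.
\end{theorem}

\begin{proof}
The function $Q\cdot Q$, without complex conjugation, is analytic and equals one on an interval. It therefore equals one everywhere. Hence $Q(0)=e_1$ and $Q'(0)=(\|\eps\|/m^2)\,e_2$, with $e_1,e_2$ real and orthonormal.

On the real axis write the boundary value as $Q=A+iB$. Then $\|A\|^2-\|B\|^2=1$ and $\|A\|^2+\|B\|^2=R$. It follows that $R\ge1$ and $\|A\|+\|B\|=e^{H}$, where $H=\frac12\arccosh R$ vanishes for $t<\mu$.

The bounded analytic function $f=Q\cdot(e_1-ie_2)$ obeys $|f|\le\|A\|+\|B\|$ on the real axis. Since $\log|f|$ is subharmonic,
\[
\log|f(iy)|\le\frac y\pi\int_\mu^\infty\frac{H(t)\,dt}{t^2+y^2}~,\qquad y>0~.
\]
Using $f(iy)=1+y\|\eps\|/m^2+O(y^2)$ and letting $y\to0$ gives Eq.~\eqref{eq:cont}.

For equality, rotate each pair $(g_{f_L},g_{f_R})$ by the complex angle
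\[
\vartheta(t)=\frac t\pi\int_\mu^\infty\frac{H(t')\,dt'}{t'(t'-t)}~.
\]
Its imaginary part is bounded and equals $H$ on the cut. The resulting form factors are bounded, with rate $\cosh(2\Im\vartheta)$ and $\|\eps\|=m^2\vartheta'(0)$.
\end{proof}

Unitarity limits the right-hand side. At high energy the amplitude for a longitudinal $Z$ is $(m/v)\,Q_a\sin\theta$, and its color-singlet $J=1$ partial wave has modulus $\sqrt6\,(m/v)|Q_a|/(48\pi)$. The squares of these partial waves sum to at most $1/4$, so $\sum_a|Q_a|^2\le96\pi^2v^2/m^2$, up to corrections of relative order $m_h^2/t$. With $w_a\le(g_{u_L}^2+g_{u_R}^2)^{-1}\simeq12.7$, this gives $R<10^5$ above $1$~TeV. Eq.~\eqref{eq:cont} then becomes
\begin{equation}
\|\eps\|<2\,m^2/\mu~,
\end{equation}
or about $4\times10^{-3}$ for a threshold at $2$~TeV. The coupling strength enters only through a logarithm. A contact term can thus be hidden exactly, at any luminosity, but even a strongly coupled sector can hide only one of order $m^2/\mu$ relative to the SM coupling.

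\subsection{Spacelike momenta}

The proof of Theorem~\ref{thm:main} also applies if the rate is constrained on $-L\le t\le0$. One replaces $t$ by $-t$ and $\mu_i$ by $-\mu_i$, so that $k_i^2=1/L+1/\mu_i$. Finite masses now weaken the limit. For $n=1$ it exceeds that of the quadratic fit by the factor $1+L/\mu_1$, which agrees with the trend seen in Ref.~\cite{GILM} for a light $Z'$ in VBF. The full VBF fit involves two momentum transfers and both $W$ and $Z$ exchange, and we have not solved it.

\section{Conclusions}

We have determined the largest Higgs--quark contact terms compatible with an SM-like VH spectrum, without truncating the momentum expansion and without priors on its coefficients. For $n$ heavy vector bosons the answer is Eq.~\eqref{eq:emax}, and its maximum over the masses is $c_n(\delta)\,m^2/L$. This settles, for VH production through vector exchange, the question of wash-out raised in Ref.~\cite{GILM}.

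The combination that interferes with the SM is bounded at order $\delta$ for every $n$. The other combinations are bounded only at order $\delta^{1/(2n)}$, and the quadratic fit is the special case $n=1$. For a continuum the limit at infinite luminosity is given by Eq.~\eqref{eq:cont}. Limits along flat directions should therefore be quoted together with the number of resonances, or the bound on the couplings, that they assume.

Our results concern the longitudinal form factor in the current--current amplitude. They do not cover new particles exchanged in the crossed channels, such as vector-like quarks, or loop corrections to the form factor. The constants $c_n$ refer to a uniform tolerance $\delta$, although Eq.~\eqref{eq:sumrule} holds for arbitrary rates. Finally, the extremal models are hidden in the spectra but not necessarily in the angular correlations of the $Z$ decay products~\cite{BGRSS}. Together with data above the cut, these are the natural way to improve on the limits derived here.

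\appendix

\section{Details on the signs of the weights}
\label{app:sign}

Here we prove Lemma~\ref{lem:sign}. For $1\le j\le2n$ let $p_j\ge0$ be the value of $p$ at the node $t_j$, and define
\begin{equation}
\Delta_j=\frac{2p\,\sin2\phi}{p^2-p_j^2}\in\cW~.
\end{equation}
This function vanishes at all nodes except $t_j$. There its sign is $(-1)^{j+1}$, because $\phi$ decreases with $p$. We must therefore show that $\Lambda(\Delta_j)\le0$.

Let a dot denote the derivative along $R_*+\xi\Delta_j$ at $\xi=0$. Since $\Delta_j=8Kt+O(t^2)$, the value $R(0)$ does not change and $\dot\alpha=-4K/(1+\delta)$. Hence
\begin{equation}
\frac{\Lambda(\Delta_j)}{2(1+\delta)}=\alpha\dot\alpha+\tau\dot\tau=\tau\dot\tau-\frac{16\,\delta K^3}{(1+\delta)^2}~.
\label{eq:Lam}
\end{equation}

\paragraph{Computation of $\dot\tau$.}
The variation of $\sum_lu_l$ is minus the sum of the residues of $(\Delta_j/R_*)\,du$ at $\Im u>0$, that is, in the first quadrant of $p$. With $X(p)=\gamma e^{2i\phi}$ we have
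\begin{equation}
R_*=\frac{[1+X(p)][1+X(-p)]}{1+\gamma^2}~,\qquad
\frac{\delta\sin2\phi}{R_*}=\frac{i}{1+X(p)}-\frac{i}{1+X(-p)}~.
\label{eq:fact}
\end{equation}
For $\Im p\le0$ one has $|X(p)|\le\gamma<1$, and on the imaginary axis $X(iy)=\gamma e^{2G(y)}\ge0$. The zeros of $1+X(p)$ therefore lie in the open first and second quadrants. Using $du=2p\,dp$, we find
\begin{equation}
\dot\tau=-\frac4\delta\,\Re\!\!\sum_{\text{1st quadrant}}\!\!\Res F~,\qquad
F(p)=\frac{p^2}{p^2-p_j^2}\Big[\frac1{1+X(p)}-\frac1{1+\gamma}\Big]~.
\end{equation}
The only other possible pole of $F$ in the right half-plane is at $p_j$, where $X=(-1)^j\gamma$. Its residue is zero for even $j$, and $p_j\delta/(2\sqrt{1-\delta^2})$ for odd $j$.

At infinity $F=c/p+O(p^{-2})$, with $c$ purely imaginary. The sum of all residues in the right half-plane is thus $c/2-\frac1{2\pi}{\rm P}\!\int F(iy)\,dy$, where the integrand is real and the principal value is taken at infinity. We combine $y$ and $-y$ by means of
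\begin{equation}
\frac1{1+\gamma e^{2G}}+\frac1{1+\gamma e^{-2G}}=1+\frac{\sqrt{1-\delta^2}}{1+\delta\cosh2G}~,
\label{eq:id}
\end{equation}
and obtain
\begin{equation}
\sqrt{1-\delta^2}\;\dot\tau=[1-(-1)^j]\,p_j-\frac{2(1-\delta)}{\pi}\,I_j~,
\label{eq:taudot}
\end{equation}
where
\begin{equation}
I_j=\int_0^\infty\frac{y^2\,dy}{y^2+p_j^2}\;\frac{\cosh2G-1}{1+\delta\cosh2G}>0~.
\end{equation}
For even $j$ we have $\dot\tau<0$, and Eq.~\eqref{eq:Lam} is negative, as required.

\paragraph{Odd nodes.}
We choose units in which $K=1$. Lemma~\ref{lem:markov} applied to $P_*$ gives $\alpha^2+\tau^2\le4$, that is,
\begin{equation}
\tau\le\frac{2\sqrt{(1-\delta)(1+3\delta)}}{1+\delta}~.
\end{equation}
Since $(1+\delta)(1+3\delta)\le(1+2\delta)^2$, Eq.~\eqref{eq:Lam} is non-positive provided that
\begin{equation}
\sqrt{1-\delta^2}\;\dot\tau\le\frac{8\delta}{1+2\delta}~.
\label{eq:goal}
\end{equation}
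From $\phi\le2/p$ we get $p_j\le p_1\le4/\pi$. For $y>1$ we have $y>k_i$ for all $i$, so that $G\ge2/y$ and $\cosh2G-1\ge8/y^2$. Therefore
\begin{equation}
I_j\ge\int_1^\infty\frac{dy}{y^2+16/\pi^2}\;\frac{8}{1+\delta+8\delta/y^2}~.
\end{equation}
The measure $dy/(y^2+16/\pi^2)$ on $[1,\infty)$ has mass $a=\frac\pi4\arctan\frac4\pi=0.71\ldots$ The mean of $y^{-2}$ in this measure is $\pi^2(1-a)/(16a)<3/8$. Jensen's inequality then gives $I_j\ge8a/(1+4\delta)$. Using $8/\pi<2.55$ and $16a/\pi>3.6$ in Eq.~\eqref{eq:taudot},
\begin{equation}
\sqrt{1-\delta^2}\;\dot\tau\le2.55-\frac{3.6\,(1-\delta)}{1+4\delta}
=\frac{8\delta}{1+2\delta}-\frac{4.4\,\delta^2-3.7\,\delta+1.05}{(1+2\delta)(1+4\delta)}~.
\end{equation}
The last numerator has negative discriminant and is always positive. This proves Eq.~\eqref{eq:goal}.

\paragraph{The node $t_0$.}
Let $q\in\cV$ satisfy $q(0)=1$ and vanish at the $n$ nodes $t_2,t_4,\dots,t_{2n}$. Eq.~\eqref{eq:sumrule} applied to $q$ gives $\lambda_0\ge q'(0)^2-\sum_{j\ \rm odd}\lambda_j\,q(t_j)^2\ge0$. This completes the proof.

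\section{Details on the mass dependence}
\label{app:mass}

The $2n$ zeros of $1+X(p)$ come in pairs $\pm a_l+ib_l$, with $a_l,b_l>0$. By Eq.~\eqref{eq:fact}, $u_l=(a_l+ib_l)^2$, and so $\tau_{R_*}=2\sum_la_lb_l$. Factorizing $1+X(\pm iy)$ into zeros and poles gives
\begin{equation}
\log\frac{1+\gamma e^{2G(y)}}{1+\gamma e^{-2G(y)}}=2G(y)-\sum_l\log\frac{(y+b_l)^2+a_l^2}{(y-b_l)^2+a_l^2}~.
\end{equation}
For $a\ge0$, $b>0$ and $Y\to\infty$, an elementary integration yields
\begin{equation}
\int_0^Y dy\,y\,\log\frac{(y+b)^2+a^2}{(y-b)^2+a^2}=4bY-2\pi ab+o(1)~.
\end{equation}
The case $a=0$ covers the terms in $G$. Hence $\int_0^Yy\,\Phi\,dy$ equals $\pi\tau_{R_*}+o(1)$ plus a term linear in $Y$. The linear term vanishes, because $\Phi(G(y))=O(y^{-3})$. This proves $\tau_{R_*}=\tau$.

By Eq.~\eqref{eq:id},
\begin{equation}
\frac{d\Phi}{dG}=2\sqrt{1-\delta^2}\,\Big[\frac1{1+\delta}-\frac1{1+\delta\cosh2G}\Big]~,
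\end{equation}
so $\Phi$ is non-negative, increasing and convex for $G\ge0$. Write $G=\sum_iG_i$, with one non-negative term for each mass. Convexity gives $\Phi(G)\le\frac1n\sum_i\Phi(nG_i)$, and therefore
\begin{equation}
\tau(k_1,\dots,k_n)\le\frac1n\sum_i\tau(k_i,\dots,k_i)=\tau(1,\dots,1)\,\frac1n\sum_ik_i^2~.
\end{equation}
The same inequality holds for $\alpha$, since $K^2\le n\sum_ik_i^2$. This proves Eq.~\eqref{eq:univ}, with $c_n^2=(1+\delta)(\alpha^2+\tau^2)$ evaluated at $k_i=1$.

At $k_i=1$ we have $\alpha=4n^2\delta/(1+\delta)$ and $R_*=1+\delta\,T_{2n}(x)$, with $x=1-2/(u+1)$. The zeros with $\Im u>0$ are at $x_l=\cos(\theta_l-i\beta)$, and $|1-x_l|=\cosh\beta-\cos\theta_l$. Thus
\begin{equation}
\Im u_l=\Im\frac2{1-x_l}=\frac{2\sinh\beta\,\sin\theta_l}{(\cosh\beta-\cos\theta_l)^2}~,
\end{equation}
which gives Eq.~\eqref{eq:cn}. Eq.~\eqref{eq:asym} follows from $e^{-\beta}\simeq(\delta/2)^{1/(2n)}$ and $\sum_l\sin\theta_l=1/\sin(\pi/2n)$.

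\end{document}
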